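\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Leb}{\mathrm{Leb}}
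\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lip}[1]{\lVert #1\rVert_{\mathrm{Lip}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Exceptional Basepoints and Khintchine's Theorem]{Mixing, Exceptional Basepoints, and Khintchine's Theorem on Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalil and Luethi proved Khintchine's Theorem for self-similar measures on $\R^d$ of small co-dimension that are generated by rational similarities satisfying the open set condition. We give a short proof of their theorem for every $d\geq1$. The threshold on the co-dimension is explicit and depends only on $d$, and rationality is not needed.

The only dynamical input is exponential mixing on the space of unimodular lattices. From it we deduce that there are very few basepoints at which an expanding translate of the measure fails to equidistribute, and self-similarity then shows that there are none. The Diophantine statement follows by comparison with Lebesgue measure.
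\end{abstract}

\maketitle

\section{Introduction}

For $\psi:\N\to[0,\infty)$, let $W(\psi)$ be the set of $x\in\R^d$ such that, for infinitely many $q\in\N$,
\[
  |qx-p|_\infty<\psi(q)\qquad\text{for some }p\in\Z^d.
\]
When $\psi$ is non-increasing, Khintchine's Theorem~\cite{Khi} says that $W(\psi)$ is Lebesgue null if $\sum_q\psi(q)^d$ converges, and co-null if it diverges. Mahler~\cite{Mah} asked how well the points of Cantor's set can be approximated by rationals. Kleinbock, Lindenstrauss and Weiss~\cite{KLW} asked whether Khintchine's dichotomy persists for a class of measures that includes many fractal ones. The first fractal measures for which it was shown to persist are those of Khalil and Luethi~\cite{KL}. This article gives a short proof of their main theorem.

\subsection{Statement of the results}
By an \textbf{IFS} we mean a finite family $\Fcal=\{f_i:i\in\Lambda\}$ of at least two maps
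\[
  f_i(x)=\rho_iO_ix+b_i,\qquad 0<\rho_i<1,\quad O_i\in\SO_d(\R),\quad b_i\in\R^d,
\]
where $\SO_d(\R)$ is the rotation group of some inner product on $\R^d$. It satisfies the \textbf{open set condition} if, for some non-empty open set $U$, the sets $f_i(U)$ are pairwise disjoint subsets of $U$. Given a probability vector $(\lambda_i)_{i\in\Lambda}$ with positive entries, the associated \textbf{self-similar measure} is the unique probability measure with $\mu=\sum_i\lambda_i(f_i)_*\mu$. Its support is the attractor $\Kcal$ of $\Fcal$. We put $s=\dim_H\Kcal$ and write $\rho_{\min},\rho_{\max},\lambda_{\min},\lambda_{\max}$ for the extreme values of $\rho_i$ and $\lambda_i$.

The following is \cite[Theorem A]{KL}, with the assumption that $\Fcal$ is rational removed.

\begin{theoremAlph}\label{thm:A}
Suppose that $\Fcal$ satisfies the open set condition and that
\begin{equation}\label{eq:thick}
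  \left(\frac{d\log\rho_{\min}}{\log\lambda_{\max}}-1\right)\frac{\log\lambda_{\min}}{s\log\rho_{\max}}<\epsilon_0:=\frac{1}{5d(2d^2+3d+5)^2}.
\end{equation}
Then, for every non-increasing $\psi:\N\to[0,\infty)$,
\[
  \mu(W(\psi))=\begin{cases}0&\text{if }\sum_{q\geq1}\psi(q)^d<\infty,\\ 1&\text{if }\sum_{q\geq1}\psi(q)^d=\infty.\end{cases}
\]
\end{theoremAlph}

The hypotheses are used only to show, in Lemma~\ref{lem:frostman}, that
\begin{equation}\label{eq:frostman}
  \mu(B(x,r))\ll r^{d-\e}\qquad(x\in\R^d,\ 0<r\leq1),\qquad\text{where }\e:=d\epsilon_0.
\end{equation}
The conclusion holds for every self-similar measure satisfying~\eqref{eq:frostman}.

\begin{remark}
The constant $\epsilon_0$ of~\cite[\S6.1]{KL} involves a quantity $L\geq d(d+2)$ built from the $p$-adic sizes of the coefficients of $\Fcal$. Even for $L=d(d+2)$, it is smaller than the constant in~\eqref{eq:thick}, in every dimension. For $d=1$ the two values are about $0.0012$ and $0.002$.
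\end{remark}

As in~\cite{KL}, Theorem~\ref{thm:A} comes from an equidistribution statement. Let $G=\SL_{d+1}(\R)$, and let $X=G/\SL_{d+1}(\Z)$ be the space of unimodular lattices, with its invariant probability measure $m$. For $T>0$ and $x\in\R^d$, set
\[
  a(T)=T^{-\frac{d}{d+1}}\begin{pmatrix}T\,\mathrm{Id}&0\\0&1\end{pmatrix},\qquad u(x)=\begin{pmatrix}\mathrm{Id}&x\\0&1\end{pmatrix},
\]
so that $a(T)u(x)a(T)^{-1}=u(Tx)$. For $z\in X$, let $\sys(z)$ be the least sup-norm of a non-zero vector of $z$, and let $\hgt(z)=\sys(z)^{-(d+1)}$. We write $\lip{F}$ for the sum of $\sup|F|$ and the Lipschitz constant of $F$.

\begin{theoremAlph}\label{thm:B}
Let $\mu$ be a self-similar measure satisfying~\eqref{eq:frostman}. There is $\delta\in(0,1)$ such that for all $T\geq1$, all $z\in X$ and all bounded Lipschitz functions $F$ on $X$,
\[
  \int F(a(T)u(x)z)\dd\mu(x)=m(F)+O\big(\lip{F}\hgt(z)\,T^{-\delta}\big).
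\]
\end{theoremAlph}

Taking $z=\Z^{d+1}$ gives \cite[Theorem B]{KL}.

\subsection{Related work}
Khalil and Luethi lift the problem to an $S$-arithmetic cover of $X$. They prove a spectral gap for an operator on that cover, together with estimates that are uniform over congruence quotients. For the divergence case they develop a converse to the Borel--Cantelli Lemma. Fourier-analytic methods, which need hypotheses on the average decay of $\widehat\mu$, are due to Yu~\cite{Yu}, Datta and Jana~\cite{DJ}, and Chow and Yu~\cite{CY}.

B\'enard, He and Zhang~\cite{BHZ1,BHZ2} later proved the dichotomy and effective equidistribution for all irreducible self-similar measures. They raise the dimension of a random walk on $X$ step by step, using multislicing estimates~\cite{BH} that rest on Bourgain's discretized projection theorem~\cite{Bou}. The recent extensions~\cite{AG,Sha,Zha} build on their work.

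Theorems~\ref{thm:A} and~\ref{thm:B} are thus known, and our contribution is the proof. It uses no $S$-arithmetic groups, projection theorems or Margulis functions. Besides elementary facts, it needs only exponential mixing on $X$ and the classical theorem of Khintchine. It does need large dimension: it does not give the full results of~\cite{BHZ1,BHZ2}, nor the sharper cutoff for missing digit sets in~\cite[Theorem C]{KL}.

\subsection{Outline of the proof}
Call $z$ \emph{exceptional at time $S$} if the image of $\mu$ under $x\mapsto a(S)u(x)z$ is not close to $m$. Rather than estimate the dimension of a measure on $X$, we count exceptional points, at a resolution slightly coarser than $1/S$.

In Section~\ref{sec:horo}, we compare $\mu$ with Lebesgue measure and bound its translates from above by $m$, losing a factor $S^{2\e}$. A similar loss appears in the Cauchy--Schwarz step of~\cite{KL}.

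Section~\ref{sec:count} contains the main argument, which has two parts.
\begin{enumerate}
\item A ball of radius slightly larger than $1/S$ contains few exceptional points. Indeed, the trajectories of nearby points drift apart along the group $\{u(x)\}$, so mixing makes the corresponding test functions almost orthogonal.
\item By self-similarity, a single element $h\in G$ of size $S^\theta$ sends a fair share of the points exceptional at time $S$ to points exceptional at time $S^{1-\theta}$. The preimage under $h$ of a ball at the new resolution is small enough for (1) to apply.
\end{enumerate}
So the number $n(S)$ of exceptional points satisfies roughly $n(S)\leq S^{2\e}n(S^{1-\theta})$, which gives $n(S)\leq S^{1/2}$. In Section~\ref{sec:equi}, we observe that the random walk attached to $\Fcal$ rarely hits so small a set. It would have to do so if it started from a point that is exceptional at a much later time. This proves Theorem~\ref{thm:B}.

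The link between self-similar measures and random walks on $X$ is due to Simmons and Weiss~\cite{SW}. Part (1) combines three familiar ideas: Ratner's shearing~\cite{Rat}, Venkatesh's use of Cauchy--Schwarz and mixing~\cite{Ven} (see also~\cite{LM}), and the Hal\'asz--Montgomery method for counting large values~\cite{Mon}. We have not found the recursion for $n(S)$ in the literature.

In Section~\ref{sec:transfer}, we group the scales in Dani's correspondence~\cite{Dan,KM99} into long blocks. Short range correlations then play no role. Whether $\mu$-almost every point succeeds in infinitely many blocks is decided by a series that does not involve $\mu$, so we can read off the answer from Lebesgue measure.

\section{Preliminaries}\label{sec:prelim}

We collect here the notation and the standard facts that we use. Throughout,
\[
  D=\dim G=d(d+2),\qquad \kappa=\frac1{2d^2+3d+5}\leq\frac1{10},\qquad\text{so that}\qquad\e=\frac{\kappa^2}5.
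\]
Implied constants may depend on $d$, $\Fcal$ and $(\lambda_i)$. All functions are real valued.

\subsection{The space of lattices}
Give $G$ the right invariant Riemannian metric defined by the Hilbert--Schmidt norm, and give $X$ the quotient metric. Let $G_r$ be the open ball of radius $r$ about the identity $e$, so that $G_rz$ is the ball of radius $r$ about $z\in X$. Let $\|g\|$ be the Euclidean operator norm, and put $\langle g\rangle=\|g\|\|g^{-1}\|\geq\|g\|$. Left multiplication by $g^{\pm1}$ is $\langle g\rangle$-Lipschitz on $X$. Note that $\langle a(T)\rangle=T$ for $T\geq1$, and that $\dist(u(x),e)\leq|x|$.

The function $\log\sys$ is Lipschitz, and $1\leq\hgt(gz)\ll\|g^{-1}\|^{d+1}\hgt(z)$. Siegel's mean value formula~\cite{Sie} gives
\begin{equation}\label{eq:cusp}
  m\{z:\hgt(z)>t\}\ll1/t\qquad(t>0).
\end{equation}
There is also $c_1=c_1(d)>0$ such that
\begin{equation}\label{eq:inj}
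  g\mapsto gz\text{ is injective on }G_r\text{ whenever }r\leq c_1/\hgt(z).
\end{equation}
Indeed, by Minkowski's second theorem, $z$ contains $d+1$ independent vectors $v$ of length $O(\sys(z)^{-d})$. If $gz=z$ and $\|g-e\|\hgt(z)$ is small, then each $gv-v\in z$ is shorter than $\sys(z)$, and so $g=e$.

\subsection{Iterated Function Systems}
For a word $\w=\w_1\cdots\w_n$ in $\Lambda$, write $f_\w=f_{\w_1}\circ\cdots\circ f_{\w_n}=\rho_\w O_\w+b_\w$ and $\lambda_\w=\lambda_{\w_1}\cdots\lambda_{\w_n}$. The vectors $b_\w$ are bounded. For $R\geq1$, let $\Lambda_R$ be the set of words with $\rho_\w\leq1/R$ none of whose proper prefixes has this property. Then $\rho_{\min}<R\rho_\w\leq1$ for $\w\in\Lambda_R$, and
\begin{equation}\label{eq:selfsim}
  \mu=\sum_{\w\in\Lambda_R}\lambda_\w(f_\w)_*\mu.
\end{equation}
We denote by $\P_R$ the probability measure on $\Lambda_R$ with weights $\lambda_\w$.

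\begin{lem}\label{lem:frostman}
The hypotheses of Theorem~\ref{thm:A} imply~\eqref{eq:frostman}.
\end{lem}

\begin{proof}
The open set condition gives $\sum_i\rho_i^s=1$; see~\cite{Hut}. Hence $\lambda_{\min}\leq1/\#\Lambda\leq\rho_{\max}^s$, and the second factor in~\eqref{eq:thick} is at least $1$. It follows that $\alpha=\log\lambda_{\max}/\log\rho_{\min}$ satisfies $\alpha>d/(1+\epsilon_0)>d-\e$. Also $\lambda_i\leq\rho_{\min}^\alpha\leq\rho_i^\alpha$, so $\lambda_\w\leq r^\alpha$ for $\w\in\Lambda_{1/r}$.

Fix a ball $U'\subset U$. The sets $f_\w(U')$, $\w\in\Lambda_{1/r}$, are disjoint and have volume $\gg r^d$, and each lies within $O(r)$ of $f_\w(\Kcal)$. So a ball of radius $r$ meets $O(1)$ of the sets $f_\w(\Kcal)$. Now apply~\eqref{eq:selfsim}.
\end{proof}

From now on, $\mu$ is any self-similar measure satisfying~\eqref{eq:frostman}. For $\w\in\Lambda_R$, put
\[
  h_\w=\diag(O_\w,1)^{-1}a(1/\rho_\w)u(b_\w),\qquad k_\w=a(R\rho_\w)\diag(O_\w,1).
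\]
Then $\langle h_\w\rangle\ll R$ and $h_{\w\w'}=h_{\w'}h_\w$. Multiplying matrices gives, as in~\cite{SW,KL},
\begin{equation}\label{eq:key}
  a(SR)u(f_\w(x))=k_\w\,a(S)u(x)h_\w\qquad(S>0,\ x\in\R^d).
\end{equation}
The elements $k_\w$, and the elements $k_\w u(x)$ with $x\in\Kcal$, lie in a fixed compact subset $\Omega$ of the block upper triangular subgroup of $G$. This subgroup has co-dimension $d$.

\subsection{Decay of matrix coefficients}
Let $\ell=\lfloor d(d+1)/4\rfloor+1$ and $\nu=(1-\kappa)/2$. Since $4\ell\leq d^2+d+4$, we have
\begin{equation}\label{eq:exponents}
  \kappa(D/2+2\ell)\leq\nu,\qquad 2\kappa(2\ell-1)\leq\nu.
\end{equation}
Let $\Scal(F)$ be the sum of the $\mathrm{L}^2(m)$-norms of the derivatives of $F$ of order at most $\ell$, taken along a fixed basis of the Lie algebra.

\begin{theorem}[Exponential mixing]\label{thm:mixing}
For all $g\in G$ and all smooth $F_1,F_2$ on $X$ with $\Scal(F_i)<\infty$,
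\[
  \int F_1(gy)F_2(y)\dd m(y)=m(F_1)m(F_2)+O\big(\langle g\rangle^{-\nu}\Scal(F_1)\Scal(F_2)\big).
\]
\end{theorem}

This holds for any $\nu<1/2$ and any integer $\ell>\frac12\dim\SO_{d+1}(\R)$. For $\SO_{d+1}(\R)$-finite vectors and $d\geq2$, the bound is~\cite[Theorem 1.1]{Oh}, applied to the highest root. For $d=1$ it follows from~\cite{CHH}, because the modular surface has no exceptional eigenvalues~\cite[Chapter 11]{Iwa}. For the passage to smooth vectors, see~\cite[\S6.2.1]{EMV}.

For a bounded Lipschitz function $F$ and $0<r\leq1$, let $F^{(r)}$ be the convolution of $F$ with a standard bump function of integral one supported in $G_r$. Then
\begin{equation}\label{eq:smooth}
  m(F^{(r)})=m(F),\qquad|F^{(r)}-F|\leq r\lip F,\qquad\Scal(F^{(r)})\ll r^{1-\ell}\lip F.
\end{equation}

\begin{cor}\label{cor:mixing}
If $\lip{F_i}\leq1$ and $m(F_i)=0$ for $i=1,2$, then $\big|\int F_1(gy)F_2(y)\dd m(y)\big|\ll\|g\|^{-2\kappa}$.
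\end{cor}

\begin{proof}
By Theorem~\ref{thm:mixing} and~\eqref{eq:smooth}, the integral is $O(r+r^{2-2\ell}\langle g\rangle^{-\nu})$. Take $r=\langle g\rangle^{-2\kappa}$ and use~\eqref{eq:exponents}.
\end{proof}

\section{Expanding Horospheres and Thick Measures}\label{sec:horo}

In this section we bound the translates of $\mu$ from above by $m$, with a small power loss. This is the only place where~\eqref{eq:frostman} is used. Fix a closed ball $V\subset\R^d$ containing the $2$-neighborhood of $\Kcal$.

\begin{prop}\label{prop:dom}
Let $M,T\geq1$, and let $\Phi:V\times X\to[0,1]$ be $M$-Lipschitz. If $\hgt(z)\leq T^\kappa$, then
\[
  \int\Phi(x,a(T)u(x)z)\dd\mu(x)\ll T^{2\e}\left(\int_V\int_X\Phi(x,y)\dd m(y)\dd x+MT^{-\kappa}\right).
\]
\end{prop}

\begin{proof}
The function $\Psi(x)=\Phi(x,a(T)u(x)z)$ is $O(MT)$-Lipschitz on $V$. At each point of $\Kcal$, compare it with its average over the ball of radius $T^{-2}$. By~\eqref{eq:frostman}, we get
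\[
  \int\Psi\dd\mu\ll MT^{-1}+T^{2\e}\int_{\Kcal'}\Psi(x)\dd x,
\]
where $\Kcal'$ is the $1$-neighborhood of $\Kcal$. Let $r=c_2T^{-\kappa}$, with $c_2>0$ a small constant. Moving the first argument of $\Phi$ by at most $r$ and using Fubini's theorem, we find
\[
  \int_{\Kcal'}\Psi(x)\dd x\ll Mr+\int_V r^{-d}\int_{|x|<r}\Phi\big(x',a(T)u(x)u(x')z\big)\dd x\dd x'.
\]
Fix $x'\in V$, and put $F=\Phi(x',\cdot)$ and $z'=u(x')z$. It suffices to show that
\begin{equation}\label{eq:thicken}
  r^{-d}\int_{|x|<r}F(a(T)u(x)z')\dd x\ll m(F)+Mr.
\end{equation}

We use Margulis' thickening argument, as in~\cite{KM96}. Since $\hgt(z')\ll T^\kappa$, we can choose $c_2$ so that~\eqref{eq:inj} applies to $z'$ and $G_{3r}$. Hence there is a smooth function $\chi\geq0$ on $X$, equal to $r^{-D}$ on $G_{2r}z'$, with $m(\chi)\ll1$ and $\Scal(\chi)\ll r^{-D/2-\ell}$.

Let $Q<G$ be the block lower triangular subgroup. Conjugation by $a(T)$ maps $Q\cap G_r$ into $G_{O(r)}$. So replacing $u(x)$ by $gu(x)$, with $g\in Q\cap G_r$, changes the integrand in~\eqref{eq:thicken} by $O(Mr)$. The map $(g,x)\mapsto gu(x)$ from $Q\times\R^d$ to $G$ is a diffeomorphism near $(e,0)$. Averaging over $g\in Q\cap G_r$, we see that the left side of~\eqref{eq:thicken} is
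\[
  \ll Mr+r^{-D}\int_{G_{2r}}F(a(T)gz')\dd g\ll Mr+\int F(a(T)y)\chi(y)\dd m(y).
\]
Now replace $F$ by $F^{(r)}$ and apply Theorem~\ref{thm:mixing}. The last integral is
\[
  \ll m(F)+Mr+Mr^{1-D/2-2\ell}T^{-\nu},
\]
and the third term is $O(Mr)$ by~\eqref{eq:exponents}.
\end{proof}

\begin{cor}\label{cor:walk}
Let $E\subset X$, $0<r\leq1$ and $R\geq1$. If $\hgt(z)\leq R^\kappa$, then
\[
  \P_R(h_\w z\in E)\ll R^{2\e}\big(m(G_r\Omega E)+r^{-1}R^{-\kappa}\big).
\]
\end{cor}

\begin{proof}
Let $\Phi(y)=\max\{0,1-\dist(y,\Omega E)/r\}$. If $h_\w z\in E$ and $x\in\Kcal$, then $\Phi(a(R)u(f_\w(x))z)=1$, by~\eqref{eq:key} with $S=1$. By~\eqref{eq:selfsim}, the probability is therefore at most $\int\Phi(a(R)u(x)z)\dd\mu(x)$. Apply Proposition~\ref{prop:dom} with $M=1/r$.
\end{proof}

When $E$ is a neighborhood of the cusp, the loss $R^{2\e}$ can be avoided by taking several short steps.

\begin{cor}\label{cor:cusp}
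For all large $t$, all $R\geq t^{1/\kappa}$ and all $z$ with $\hgt(z)\leq t$,
\[
  \P_R(\hgt(h_\w z)>t)\ll t^{-1/2}\log R.
\]
\end{cor}

\begin{proof}
Let $p(R)$ be the supremum of this probability over such $z$. Put $H=t^{1/\kappa}$, and take $t$ so large that $H\geq2/\rho_{\min}$. If $H\leq R\leq H^3$, then Corollary~\ref{cor:walk} with $r=1$ and~\eqref{eq:cusp} give $p(R)\ll H^{6\e}/t\leq t^{-1/2}$.

If $R>H^3$, the words of $\Lambda_R$ are exactly the words $\w\w'$ with $\w\in\Lambda_H$ and $\w'\in\Lambda_{R\rho_\w}$. Here $H\leq R\rho_\w\leq R/H$. Since $h_{\w\w'}=h_{\w'}h_\w$, distinguishing whether or not $\hgt(h_\w z)>t$ gives
\[
  p(R)\leq p(H)+\sup\{p(R'):H\leq R'\leq R/H\}.
\]
After $O(\log R)$ iterations we are back in the first case.
\end{proof}

\section{Counting Exceptional Basepoints}\label{sec:count}

This section shows that equidistribution can fail only at very few basepoints. Define the discrepancy
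\[
  \Delta(S,z)=\sup\left\{\int F(a(S)u(x)z)\dd\mu(x):\ m(F)=0,\ \lip F\leq1\right\}\in[0,1],
\]
and, for $0<\eta<1$, the \textbf{exceptional set}
\[
  \Ecal(S,\eta)=\{z\in X:\hgt(z)\leq\eta^{-3},\ \Delta(S,z)>\eta\}.
\]
This set grows as $\eta$ decreases. Put
\[
  \sigma=\kappa/4,\qquad\theta=\kappa/10.
\]
Let $n(S,\eta)$ be the largest cardinality of an $S^{\sigma-1}$-separated subset of $\Ecal(S,\eta)$. Thus $\Ecal(S,\eta)$ is covered by $n(S,\eta)$ balls of radius $S^{\sigma-1}$.

\begin{prop}\label{prop:count}
If $\tau>0$ is small enough, then $n(S,S^{-\tau})\leq S^{1/2}$ for all large $S$.
\end{prop}

\subsection{Exceptional points lead to exceptional points}

\begin{lem}\label{lem:descent}
Let $\eta$ be small enough, $S\geq1$, and $\eta^{-3/\kappa}\leq R\leq\exp(\eta^{-1/4})$. If $z\in\Ecal(SR,\eta)$, then
\[
  \P_R\big(h_\w z\in\Ecal(S,\eta^2)\big)\geq\eta^2.
\]
\end{lem}

\begin{proof}
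Composition with $k_\w$ preserves $m(F)$ and changes $\lip F$ by a bounded factor. So~\eqref{eq:selfsim} and~\eqref{eq:key} give
\[
  \eta<\Delta(SR,z)\ll\sum_{\w\in\Lambda_R}\lambda_\w\Delta(S,h_\w z)\leq\eta^2+\P_R\big(\Delta(S,h_\w z)>\eta^2\big).
\]
The last probability is therefore $\gg\eta$. By Corollary~\ref{cor:cusp}, we have $\hgt(h_\w z)\leq\eta^{-3}$ outside a set of probability $O(\eta^{5/4})$.
\end{proof}

\subsection{Shearing and almost orthogonality}

\begin{lem}\label{lem:local}
Let $0<\tau\leq\kappa^2/30$, let $S$ be large, and put $\eta=S^{-\tau}$. If $Z\subset\Ecal(S,\eta)$ is $S^{\sigma-1}$-separated and has diameter $O(S^{\sigma+2\theta-1})$, then $\#Z\ll S^{2\e}\eta^{-2}$.
\end{lem}

\begin{proof}
For $g=\left(\begin{smallmatrix}A&v\\w^{\mathsf T}&c\end{smallmatrix}\right)\in G$, with $v,w\in\R^d$, we compute
\begin{equation}\label{eq:shear}
  \gamma_g(x):=a(S)u(x)\,g\,u(-x)a(S)^{-1}=\begin{pmatrix}A+xw^{\mathsf T}&S\,P_g(x)\\ w^{\mathsf T}/S&c-w\cdot x\end{pmatrix},
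\end{equation}
where
\[
  P_g(x)=v+(c\,\mathrm{Id}-A)x-(w\cdot x)x.
\]
Suppose that $g$ is near $e$. Then the largest coefficient of $P_g$ is comparable in modulus to $\dist(g,e)$. Indeed, if all the coefficients are at most $t$, then $g=c\,\mathrm{Id}+O(t)$, and $\det g=1$ forces $c=1+O(t)$. The converse bound is clear.

A real polynomial $P$ of degree at most $2$, whose largest coefficient has modulus $1$, satisfies $\Leb\{x\in V:|P(x)|\leq t\}\ll t^{1/2}$; see~\cite[Theorem 2]{CW}. Since $2\kappa<1/2$, applying this to a suitable component of $P_g$ gives, for $g\neq e$ near $e$,
\begin{equation}\label{eq:drift}
  \int_V\|\gamma_g(x)\|^{-2\kappa}\dd x\leq\int_V|S\,P_g(x)|^{-2\kappa}\dd x\ll\big(S\dist(g,e)\big)^{-2\kappa}.
\end{equation}

Put $M=S^{\sigma+2\theta}$ and $N=\#Z$. Fix $z\in Z$ and write $Z=\{g_1z,\dots,g_Nz\}$, with $\dist(g_i,e)\ll M/S$. For $i\neq j$ we have $\dist(g_ig_j^{-1},e)=\dist(g_i,g_j)\geq S^{\sigma-1}$. For each $i$, choose $F_i$ with $m(F_i)=0$, $\lip{F_i}\leq1$ and $\int F_i(a(S)u(x)g_iz)\dd\mu(x)>\eta$. Define
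\[
  \Phi(x,y)=\bigg(\frac1N\sum_{i=1}^NF_i\big(\gamma_{g_i}(x)y\big)\bigg)^2.
\]
Since $a(S)u(x)g_i=\gamma_{g_i}(x)a(S)u(x)$, the Cauchy--Schwarz inequality gives
\[
  \eta^2\leq\int\Phi(x,a(S)u(x)z)\dd\mu(x).
\]

We bound the right side by Proposition~\ref{prop:dom}, which applies because $\hgt(z)\leq S^{3\tau}\leq S^\kappa$. By~\eqref{eq:shear}, the matrices $\gamma_{g_i}(x)^{\pm1}$ and their first derivatives in $x$ are $O(M)$ on $V$. Hence $\Phi$ is $O(M^2)$-Lipschitz on $V\times X$. Next, expand the square and note that $\gamma_{g_i}(x)\gamma_{g_j}(x)^{-1}=\gamma_{g_ig_j^{-1}}(x)$. Corollary~\ref{cor:mixing} and~\eqref{eq:drift} give
\[
  \int_V\int_X\Phi\dd m\dd x\ll\frac1N+\frac1{N^2}\sum_{i\neq j}\int_V\big\|\gamma_{g_ig_j^{-1}}(x)\big\|^{-2\kappa}\dd x\ll\frac1N+S^{-2\kappa\sigma}.
\]
We have $2\kappa\sigma=\kappa^2/2$, $M^2S^{-\kappa}=S^{-\kappa/10}\leq S^{-\kappa^2}$, and $2\e=2\kappa^2/5$. Therefore
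\[
  \eta^2\ll S^{2\e}\left(\frac1N+S^{-2\kappa\sigma}+M^2S^{-\kappa}\right)\ll\frac{S^{2\e}}N+S^{-\kappa^2/10}.
\]
Since $\eta^2\geq S^{-\kappa^2/15}$, the last term can be absorbed on the left when $S$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}
Let $0<\tau\leq\kappa^2/30$ and let $S$ be large. Put $\eta=S^{-\tau}$, $R=S^\theta$ and $S'=S^{1-\theta}$. Then $\eta^{-3/\kappa}\leq R\leq\exp(\eta^{-1/4})$.

Let $Z\subset\Ecal(S,\eta)$ be $S^{\sigma-1}$-separated. Apply Lemma~\ref{lem:descent} to every point of $Z$ and average over $\w$. We obtain a single word $\w\in\Lambda_R$ such that $h_\w$ maps at least $\eta^2\#Z$ points of $Z$ into $\Ecal(S',\eta^2)$. The latter set is covered by $n(S',\eta^2)$ balls of radius $(S')^{\sigma-1}\leq S^{\sigma+\theta-1}$. As $\langle h_\w\rangle\ll S^\theta$, the preimage of each ball under $h_\w$ has diameter $O(S^{\sigma+2\theta-1})$. By Lemma~\ref{lem:local}, each preimage contains $O(S^{2\e}\eta^{-2})$ points of $Z$. Since $\eta^2\geq(S')^{-3\tau}$, we conclude that
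\begin{equation}\label{eq:recursion}
  n(S,S^{-\tau})\ll S^{2\e+4\tau}\,n\big(S',(S')^{-3\tau}\big).
\end{equation}

Define
\[
  \beta(\tau)=\limsup_{S\to\infty}\frac{\log\big(1+n(S,S^{-\tau})\big)}{\log S}.
\]
This function is non-decreasing. It is at most $D$ for $\tau\leq1/3$, since by~\eqref{eq:inj} the balls of radius $c_1/S$ about the points being counted are disjoint, for large $S$, and have measure $\gg S^{-D}$. So $\beta_0=\lim_{\tau\to0}\beta(\tau)$ exists and is finite. By~\eqref{eq:recursion},
\[
  \beta(\tau)\leq2\e+4\tau+(1-\theta)\beta(3\tau).
\]
Letting $\tau\to0$, we get $\beta_0\leq2\e/\theta=4\kappa<1/2$, and the proposition follows.\qed

\section{Effective Equidistribution of Fractal Measures}\label{sec:equi}

We now prove Theorem~\ref{thm:B} and derive the form of it that is needed for Theorem~\ref{thm:A}.

\subsection{Proof of Theorem~\ref{thm:B}}
By Proposition~\ref{prop:count}, we can fix $0<\tau\leq\kappa^2/30$ such that $n(S,S^{-2\tau})\leq S^{1/2}$ for all large $S$. Put
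\[
  \eta=S^{-\tau},\qquad R=S^{2/\kappa},\qquad r=S^{\sigma-1}.
\]
We claim that $\Ecal(SR,\eta)$ is empty when $S$ is large.

The set $E=\Ecal(S,\eta^2)$ is covered by at most $S^{1/2}$ balls of radius $r$. We have $G_r\Omega G_r\subset G_{O(r)}\Omega$. The latter set has Haar measure $O(r^d)$, because $\Omega$ is a compact subset of a submanifold of co-dimension $d$. Hence $m(G_r\Omega E)\ll S^{1/2}r$.

Suppose that $z\in\Ecal(SR,\eta)$. Then $\hgt(z)\leq\eta^{-3}\leq R^\kappa$. Lemma~\ref{lem:descent} and Corollary~\ref{cor:walk} give
\[
  S^{-2\tau}\leq\P_R(h_\w z\in E)\ll S^{4\kappa/5}\big(S^{\sigma-1/2}+S^{-1}\big)\ll S^{-1/3}.
\]
This is false for large $S$, which proves the claim.

Write $T=SR$ and $\delta=\tau/(1+2/\kappa)$. The claim says that, for large $T$, we have $\Delta(T,z)\leq T^{-\delta}$ whenever $\hgt(z)\leq T^{3\delta}$. In the remaining cases we use $\Delta\leq1$. Thus $\Delta(T,z)\ll\hgt(z)T^{-\delta}$ for all $T\geq1$ and $z\in X$.\qed

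\subsection{Equidistribution with a weight}
Let $z_0=\Z^{d+1}$. The next deduction follows the pattern of~\cite{KSW} and~\cite[\S10]{KL}.

\begin{cor}\label{cor:weight}
Let $\delta_1=\delta/(d+2)$. For all bounded Lipschitz functions $Y$ on $\R^d$ and $F$ on $X$, and all $T\geq1$,
\[
  \int Y(x)F(a(T)u(x)z_0)\dd\mu(x)=\mu(Y)m(F)+O\big(\lip Y\lip F\,T^{-\delta_1}\big).
\]
\end{cor}

\begin{proof}
We may assume that $m(F)=0$ and $\lip Y=\lip F=1$. Let $R=T^{\delta_1}$. For $\w\in\Lambda_R$, the function $Y\circ f_\w$ is constant on $\Kcal$ up to $O(1/R)$. By~\eqref{eq:selfsim} and~\eqref{eq:key}, the integral is
\[
  O\Big(R^{-1}+\max_{\w\in\Lambda_R}\Delta(T/R,h_\w z_0)\Big).
\]
Since $\|h_\w^{-1}\|\ll R^{d/(d+1)}$, we have $\hgt(h_\w z_0)\ll R^d$. By Theorem~\ref{thm:B}, the maximum is $O(R^{d+1}T^{-\delta})=O(R^{-1})$.
\end{proof}

\section{Transference from Lebesgue Measure}\label{sec:transfer}

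In this final section we prove both halves of Theorem~\ref{thm:A} at once. Let $\Leb_1$ be Lebesgue measure on $[0,1]^d$. It is self-similar and satisfies~\eqref{eq:frostman}. Fix $\xi>0$ such that the estimate of Corollary~\ref{cor:weight} holds with exponent $2\xi$ for both $\mu$ and $\Leb_1$.

If $\psi$ vanishes somewhere, then $W(\psi)$ is empty and the series converges. If $\psi$ does not tend to $0$, then $W(\psi)=\R^d$ by Dirichlet's Theorem, and the series diverges. So we assume that $\psi$ is positive, non-increasing, and tends to $0$.

\begin{prop}\label{prop:transfer}
For every such $\psi$, put $\psi^-(q)=\psi(4q)/2$. There is a Borel set $L(\psi)$ with
\[
  W(\psi^-)\subset L(\psi)\subset W(\psi)\qquad\text{and}\qquad\mu(L(\psi))=\Leb_1(L(\psi)).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:A} assuming Proposition~\ref{prop:transfer}}
By Lemma~\ref{lem:frostman}, the measure $\mu$ satisfies~\eqref{eq:frostman}. If $\sum\psi(q)^d=\infty$, then $\sum\psi^-(q)^d=\infty$ by monotonicity. Khintchine's Theorem gives
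\[
  \mu(W(\psi))\geq\mu(L(\psi))=\Leb_1(L(\psi))\geq\Leb_1(W(\psi^-))=1.
\]
If $\sum\psi(q)^d<\infty$, put $\psi^+(q)=2\psi(\lceil q/4\rceil)$. Then $(\psi^+)^-=\psi$ and $\sum\psi^+(q)^d<\infty$, so
\[
  \mu(W(\psi))\leq\mu(L(\psi^+))=\Leb_1(L(\psi^+))\leq\Leb_1(W(\psi^+))=0.
\]
This proves the theorem.\qed

\subsection{Proof of Proposition~\ref{prop:transfer}}
For $n\geq1$, set $T_n=2^n/\psi(2^n)$ and $r_n=(2^n\psi(2^n)^d)^{1/(d+1)}$. The sequence $T_n$ increases to infinity. Applying $a(T_n)u(x)$ to the vector $(-p,q)$, we see that for $c>0$,
\begin{equation}\label{eq:dani}
  \sys(a(T_n)u(x)z_0)<cr_n\iff
  \begin{array}{l}\text{some non-zero }(p,q)\in\Z^d\times\Z\text{ satisfies}\\ |q|<c2^n\text{ and }|qx-p|_\infty<c\psi(2^n).\end{array}
\end{equation}
For $j\geq0$, let $S_j=2^{(1+\xi)^j}$, and let $I_j$ be the finite set $\{n:S_j\leq T_n<S_{j+1}\}$. The function $\phi(t)=\min\{1,\max\{0,-\log_2t\}\}$ equals $1$ for $t\leq1/2$ and $0$ for $t\geq1$. Define
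\[
  F_j(y)=\max_{n\in I_j}\phi\left(\frac{\sys(a(T_n/S_j)y)}{r_n}\right),\qquad Y_j(x)=F_j(a(S_j)u(x)z_0),
\]
with $F_j=0$ if $I_j$ is empty. We take
\[
  L(\psi)=\Big\{x\in\R^d:\sum_jY_j(x)=\infty\Big\}.
\]

\smallskip\noindent\textbf{Step 1: The inclusions.}
Suppose that $|qx-p|_\infty<\psi^-(q)$, and choose $n$ with $2^{n-2}\leq q<2^{n-1}$. Since $\psi^-(q)\leq\psi(2^n)/2$, both sides of~\eqref{eq:dani} hold with $c=1/2$. Hence, if $x\in W(\psi^-)$, then $Y_j(x)=1$ for infinitely many $j$, and $x\in L(\psi)$.

Next let $x\in L(\psi)$. Then both sides of~\eqref{eq:dani} hold with $c=1$ for infinitely many $n$. For large $n$ we have $q\neq0$, so we may take $q>0$, and then $|qx-p|_\infty<\psi(2^n)\leq\psi(q)$. If infinitely many distinct $q$ occur, then $x\in W(\psi)$. Otherwise, since $\psi\to0$, one of them satisfies $qx\in\Z^d$, and its multiples show that $x\in W(\psi)$.

\smallskip\noindent\textbf{Step 2: The measure of $L(\psi)$.}
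Since $\log\sys$ is Lipschitz and $1\leq T_n/S_j\leq S_j^\xi$ for $n\in I_j$, we have $\lip{F_j}\ll S_j^\xi$ and $\lip{Y_j}\ll S_{j+1}$. Corollary~\ref{cor:weight}, with the weights $1$ and $Y_i$, gives
\begin{equation}\label{eq:moments}
  \mu(Y_j)=m(F_j)+O(S_j^{-\xi}),\qquad\mu(Y_iY_j)=\mu(Y_i)\mu(Y_j)+O(S_{i+1}S_j^{-\xi}).
\end{equation}
If $\sum_jm(F_j)<\infty$, then $\sum_j\mu(Y_j)<\infty$, and so $\mu(L(\psi))=0$.

Suppose that $\sum_jm(F_j)=\infty$, so that $E_N:=\sum_{j\leq N}\mu(Y_j)\to\infty$. Fix an integer $J$ with $(1+\xi)^{J-1}\geq2/\xi$. If $j-i\geq J$, then $S_{i+1}\leq S_j^{\xi/2}$, and by~\eqref{eq:moments} the covariance of $Y_i$ and $Y_j$ is $O(S_j^{-\xi/2})$. If $|j-i|<J$, the covariance is at most $\mu(Y_j)$, because $0\leq Y_i\leq1$. Therefore
\[
  \operatorname{Var}_\mu\Big(\sum_{j\leq N}Y_j\Big)\leq2JE_N+O\Big(\sum_jjS_j^{-\xi/2}\Big)=O(E_N+1).
\]
By Chebyshev's inequality, $\mu\{\sum_{j\leq N}Y_j<E_N/2\}\to0$. The partial sums are non-decreasing, so $\mu(L(\psi))=1$.

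Thus $\mu(L(\psi))$ is $0$ or $1$ according as $\sum_jm(F_j)$ converges or diverges. The same argument applies to $\Leb_1$, with the same functions $F_j$. Hence $\mu(L(\psi))=\Leb_1(L(\psi))$.\qed

\end{document}
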